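# Closed testing with sum tests: almost-linear confidence curves and sharp calibration under arbitrary Gaussian correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian, Chen, Katsevich, Goeman and Ramdas compute the closed-testing false discovery bound for sum tests in time $O(m)$ per set, and so in time $O(m^2)$ along a chain of sets. We reduce these bounds to $O(|S|\log\log m)$ for a set $S$, after preprocessing, and to $m^{1+o(1)}$ for a whole chain. We also treat their open problem of calibrating generalized means of p-values under arbitrary Gaussian correlation. Every mean of order $r>-1$ needs no correction below an explicit level that does not depend on $m$. For $r\le-1$ we find the optimal critical value asymptotically as the level tends to zero, uniformly in $m$.

## 1. Previous and new results

### 1.1 Computation

Let $x_1\ge\dots\ge x_m$ be scores, such as log p-values, and let $C(1),\dots,C(m)$ be arbitrary critical values. The local test rejects a nonempty $J\subseteq[m]$ if $\sum_{i\in J}x_i\le C(|J|)$. All other sets, including $\varnothing$, are said to *survive*. Closed testing gives the simultaneous confidence bound [2]
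$$\bar e(S)=\max\{|J\cap S|:\ J\text{ survives}\}$$
for the number of true null hypotheses in $S$. A *chain* is a sequence $S_1\subset\dots\subset S_n$ with $|S_i|=i$.

Tian et al. [1, Theorems 2 and 3] improved the quadratic shortcut of [2] by computing $\bar e(S)$ in time $O(m)$. They find the largest member of a chain with $\bar e(S_i)\le\gamma i$ in time $O(mn)$. They obtain linear time only when $\gamma=0$ and the chain follows the order of the scores. I know of no better bounds for general sum tests. For Simes tests, which are not sum tests, query time linear in $|S|$ is known [3].

Below, real arithmetic, comparisons and word operations have unit cost.

**Theorem 1.** For arbitrary scores and critical values, the following hold for deterministic algorithms.

* **(a)** After $O(m\log m)$ preprocessing, $\bar e(S)$ can be computed for any $S$ in time $O(|S|\log\log m)$.
* **(b)** For any chain, even one revealed a set at a time, all of $\bar e(S_1),\dots,\bar e(S_n)$ can be computed in total time
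$$m\exp\big(O(\sqrt{\log m\,\log\log m})\big)=m^{1+o(1)}.$$
* **(c)** The time in (b) is $O(m\log m)$ if each $S_i$ consists of the $i$ smallest scores, or if $C$ is convex.

The exponent 1 is optimal. The output solves the selection problem of [1] for every $\gamma$ at once.

### 1.2 Calibration

Let $X\sim N(0,\Sigma)$, where $\Sigma=(\rho_{ij})$ is any $m\times m$ correlation matrix, possibly singular. Put $P_i=\bar\Phi(X_i)$, where $\bar\Phi=1-\Phi$, and write $\phi=\Phi'$. For fixed weights $w_i\ge0$ with sum 1, define
$$M_r=\Big(\sum_i w_iP_i^r\Big)^{1/r},\qquad M_0=\prod_iP_i^{w_i}.$$
For equal weights, the optimal critical value is
$$c_r(m,\alpha)=\sup\{t:\ \sup_\Sigma\Pr(M_r\le t)\le\alpha\}.$$
Perfect correlation shows that $c_r\le\alpha$. Throughout, $0<\alpha<1/2$, $z=\bar\Phi^{-1}(\alpha)$ and $\ell=\log(1/\alpha)$.

The previous results are as follows.

* Vovk and Wang [5] give critical values valid under arbitrary dependence. They are $\alpha(r+1)^{-1/r}$ for $r>-1$ (so $\alpha/2$ for $r=1$ and $\alpha/e$ for $r=0$), about $\alpha/\log m$ for $r=-1$, and $\frac{r+1}{r}\alpha m^{-1-1/r}$ for $r<-1$.
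* Tian et al. prove $c_r=\alpha$ for $r\ge1$ and $\alpha<1/(2m)$ [1, Proposition 1]. Their Theorem 4 covers all $r$, but only for equicorrelation, and with $m\to\infty$ taken before the supremum over correlations. They pose general $\Sigma$ as an open problem.
* Small-level asymptotics for heavy-tailed combinations concern a fixed dependence model, or restrict the correlations and the growth of $m$ [6–9].
* No constant correction makes the harmonic mean valid for all $m$ [10]. Fixed-level failures of the related Cauchy test are studied in [11].

**Theorem 2.** For all $m$, $\Sigma$ and weights, $\Pr(M_r\le\alpha)\le\alpha$ in each of the following cases:

* **(a)** $r\ge1$ and $\alpha<1/2$;
* **(b)** $r\ge0$ and $\alpha\le0.19$;
* **(c)** $-1<r<0$ and $z\ge\frac3{1+r}\sqrt{\log\frac e{1+r}}$.

In these cases $c_r(m,\alpha)=\alpha$ exactly.

Proposition 5 below gives a finer criterion than (c). It covers, for example, $r\ge-1/6$ at $\alpha=0.05$.

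For $r=1$ the range in (a) is optimal, since $m=2$ and $X_2=-X_1$ give $M_1=1/2$. The level in (c) must tend to zero as $r\downarrow-1$, because under independence $M_r\to(1+r)^{-1/r}$ as $m\to\infty$.

**Theorem 3.** As $\alpha\to0$, uniformly in $m\ge1$:

* **(a)** $\displaystyle c_{-1}(m,\alpha)=(1+o(1))\,\alpha\,\frac{\log(1/\alpha)}{\log(m/\alpha)}$.
* **(b)** For each fixed $r<-1$, $\ c_r(m,\alpha)=(1+o(1))\,\alpha\,m^{-1-1/r}$.

Moreover, for every $m$, $\Sigma$ and $\alpha$, the equally weighted harmonic mean satisfies $\Pr(M_{-1}\le t)\le\alpha$ whenever $0<t<1$ and
$$t\log(em/t)\le\alpha+\tfrac12z\phi(z).\tag{1}$$

The matching upper bounds on $c_r$ all come from equicorrelated models. In particular, the harmonic threshold $\alpha/(1+\alpha\log m)$ obtained from the iterated limit in [1] is not uniformly valid, even in that model. At $m=\lceil1/\alpha\rceil$ it is too large by a factor tending to 2.

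Subvectors of Gaussian vectors are Gaussian, so these critical values give valid local tests for closed testing. In Theorem 2, the scores $P_i^r/r$ (or $\log P_i$) have linear $C$, so Theorem 1(c) applies.

## 2. Proof of Theorem 1

### 2.1 A reduction

Let $a^*\ge0$ be the largest $a$ for which $[a]$ survives. Fix $S$ and put $s=|S|$ and $k_0=|S\cap[a^*]|$. Then $\bar e(S)\ge k_0$.

Let $U(k)$ be the sum of the first $k$ scores in $S$, and $Y(q)$ the sum of the first $q$ scores in $S^c$. Both sequences are concave. Call $(a,k)$ *good* if some surviving $J$ has $|J|=a$ and $|J\cap S|\ge k$. The next lemma is a form of the least-favourable-set principle used in [1, 2].

**Lemma 4.** For $k_0<k\le s$, the pair $(k+q,k)$ is good if and only if $0\le q\le m-s$ and
$$U(k)+Y(q)>C(k+q).\tag{2}$$

*Proof.* Sufficiency is clear. Conversely, let $J$ be a witness, and put $a=k+q$ and $j_1=|J\cap S|$. The set $[a]$ also survives, so $j_0:=|S\cap[a]|\le k_0<k\le j_1$.

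The function $j\mapsto U(j)+Y(a-j)$ is concave on an integer interval containing $j_0$ and $j_1$, and it is maximal at $j_0$. Its value at $k$ is therefore defined and is at least its value at $j_1$. The latter is at least $\sum_{i\in J}x_i>C(a)$. ∎

### 2.2 Part (a)

A matrix $B$ is *Monge* if $B(j,a)+B(j',a')\ge B(j,a')+B(j',a)$ whenever $j<j'$ and $a<a'$. We use the following theorem of Gawrychowski, Mozes and Weimann [4].

> An $N\times N$ Monge matrix whose entries are available in constant time can be preprocessed in time $O(N\log N)$ so that the maximum of any contiguous submatrix can be found in time $O(\log\log N)$.

Let $\Pi(t)=x_1+\dots+x_t$. Extend $\Pi$ to a concave function on $\mathbb Z$, with slope $x_1$ on the left and $x_m$ on the right. By concavity,
$$B(j,a)=\Pi(a-j)-C(a),\qquad |j|\le m,\quad 1\le a\le 2m+1,$$
is Monge, where we set $C(a)=0$ for $a>m$. Preprocess $B$ and compute $a^*$.

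Given $S$, sort it in time $O(s\log\log m)$ using a preallocated van Emde Boas tree, and compute $U$ and $k_0$. If $b$ elements of $S$ precede the $q$th element of $S^c$, then $Y(q)=\Pi(q+b)-U(b)$. For $q=0$ take $b=0$.

The range $0\le q\le m-s$ thus splits into at most $s+1$ *runs* of constant $b$, which can be listed in time $O(s)$. On a run,
$$U(k)+Y(q)-C(k+q)=U(k)-U(b)+B(k-b,k+q).$$
So one matrix query decides whether (2) holds somewhere in a given subinterval of a run.

Start with $k=k_0+1$ and $q=0$. While $k\le s$ and $q\le m-s$, test (2) on the interval from $q$ to the end of its run.

* On success, replace $(k,q)$ by $(k+1,\max(q-1,0))$.
* On failure, move $q$ just past the end of the run.

Return $k-1$.

The invariant is that $\bar e(S)\ge k-1$ and that no pair $(a,k)$ with $a<k+q$ is good. A failure preserves it by Lemma 4. A success preserves it because, if $(a,k+1)$ is good, then $(a,k)$ is good and $a\ge k+1$. At termination, the invariant and Lemma 4 give $\bar e(S)=k-1$.

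There are at most $s$ successes, and each moves back by at most one run. Hence there are at most $2s+1$ failures, and $O(s)$ queries in all. ∎

### 2.3 Part (c)

Along a chain, $\bar e$ increases by 0 or 1 at each step, starting from $\bar e(\varnothing)=0$. At step $i$ it suffices to decide whether $\bar e(S_i)\ge k$, where $k=\bar e(S_{i-1})+1$. This holds if $k\le k_0$. Otherwise, by Lemma 4, it is enough to compute $U(k)$ and
$$\max_{0\le q\le m-i}\{Y(q)-C(k+q)\}.\tag{3}$$
Keep $S_i$ and $S_i^c$ in balanced search trees with subtree sizes and sums. Updates, ranks, selection by rank and prefix sums then cost $O(\log m)$.

For the score-ordered chain, $Y=\Pi$, and (3) is one matrix query.

If $C$ is convex, the sequence in (3) is concave. One descent of the tree for $S_i^c$ finds its maximum: at the node of rank $q$, compare its score with $C(k+q)-C(k+q-1)$. ∎

### 2.4 Part (b)

We must compute (3) at most $m$ times. Call the indices in $S_i^c$ *live*. An index that ceases to be live never becomes live again.

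For an interval $V\subseteq[m]$, let $n_V$ be the number of live indices in $V$, and let $Y_V(q)$ be the sum of the first $q$ live scores in $V$. For an interval $W\subseteq[m]$, call an integer $j$ *admissible* if $W-j\subseteq[n_V]$. For such $j$ define
$$\operatorname{Best}(V,W,j)=\text{the largest maximizer of }Y_V(a-j)-C(a)\text{ over }a\in W.$$
Apart from the single term $q=0$, problem (3) has this form with $V=[m]$ and $j=k$.

**Splitting.** A *dyadic* interval is a subset of $[m]$ of the form $\{2^uv+1,\dots,2^u(v+1)\}$. Every interval is a disjoint union of $O(\log m)$ dyadic ones.

Any problem $(V,W,j)$ reduces, in time $O(\log^3m)$, to $O(\log^2m)$ problems $(V',W',j')$ with $V',W'$ dyadic and $n_{V'}\le|W|$. To see this, take the index interval spanned by the live elements of $V$ whose ranks lie in $W-j$. Split it into dyadic intervals $V'$. If $d$ live elements of $V$ precede $V'$, then
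$$Y_V(a-j)=Y_V(d)+Y_{V'}(a-j-d)\qquad\text{for }a\in j+d+[n_{V'}].$$
These ranges of $a$ partition $W$. Split each into dyadic intervals $W'$, solve the problems $(V',W',j+d)$, and compare the answers.

**Choosing a half.** Let $V,W$ be dyadic with $|W|>1$, and let $W^-,W^+$ be the left and right halves of $W$. We use an elementary fact: adding a nondecreasing function to a function cannot decrease its largest maximizer. It has two consequences.

First, $\operatorname{Best}(V,W,j)$ is nondecreasing in $j$, because $Y_V$ is concave. So the half of $W$ containing the answer is determined by one *threshold* in $j$. The threshold depends only on the key $(V,W,n_V)$, since during the algorithm $n_V$ determines the live subset of $V$.

Second, there is $t_W\in\{0,\dots,m\}$ such that the largest maximizer of $ax_i-C(a)$ over $a\in W$ lies in $W^+$ exactly when $i\le t_W$. The increments of $Y_V$ lie between $x_{\max V}$ and $x_{\min V}$. Therefore
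$$\max V\le t_W\ \Rightarrow\ \operatorname{Best}\in W^+,\qquad \min V>t_W\ \Rightarrow\ \operatorname{Best}\in W^-.\tag{4}$$
Since $\sum_W|W|=O(m\log m)$ over dyadic $W$, binary search finds all the $t_W$ in time $O(m\log^2m)$.

**The algorithm.** Fix $g\ge2$. Split the original problem once. For dyadic $V,W$, use the first rule that applies.

1. If $|W|=1$, return its element.
2. If $n_V>g|W|$, split and recurse.
3. If $t_W\notin V$, choose a half of $W$ by (4) and recurse on it.
4. Otherwise look up the threshold for $(V,W,n_V)$, choose a half accordingly, and recurse on it.

If the threshold in rule 4 has not been stored, we compute and store it by binary search over the admissible $j$. Each step of that search solves both halves recursively and compares the answers, breaking ties to the right.

Every recursive call decreases $(n_V,|W|)$ lexicographically. The algorithm therefore terminates, and it is correct by induction.

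**Running time.** First bound the cost $Q$ of one call, excluding all time spent computing thresholds. The call makes $O(\log m)$ halvings, followed by at most one split into $O(\log^2m)$ calls. Each of these has $n_{V'}<n_V/g$. Splits are thus nested to depth at most $\log m/\log g$, and
$$Q\le(\log m)^{O(1+\log m/\log g)}.$$

Next count the thresholds. For a given $W$, rule 4 requires $t_W\in V$, which leaves $O(\log m)$ choices of $V$. It also requires $n_V\le g|W|$. Over the whole chain there are therefore $O(gm\log^2m)$ keys. Each is computed at most once, using $O(\log m)$ calls. Any further thresholds needed in those calls are charged to their own keys.

The total time is $O(gmQ\log^3m)$. Taking $\log g=\sqrt{\log m\log\log m}$ proves (b). ∎

## 3. Gaussian tools

From here on, the notation is independent of Section 2. Write $X_i=\langle u_i,Z\rangle$, with $u_i$ unit vectors and $Z$ standard Gaussian in $\mathbb R^m$. Convexity and gradients refer to the variable $Z$. We use four known results.

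* **(G1)** (Borell [12], Sudakov–Tsirelson.) If $G$ is 1-Lipschitz and $\Pr(G\le0)\ge1/2$, then $\Pr(G\ge z)\le\bar\Phi(z)$ for $z>0$.
* **(G2)** (Ehrhard [13].) For nonempty convex sets $A,B$ and $0<\theta<1$, the Gaussian measure $\gamma$ satisfies
$$\Phi^{-1}\gamma(\theta A+(1-\theta)B)\ge\theta\,\Phi^{-1}\gamma(A)+(1-\theta)\,\Phi^{-1}\gamma(B).$$
* **(G3)** (Ehrhard [14].) Let $v$ be bounded and Lipschitz, and let $T$ be the nondecreasing function for which $T(Z_1)$ has the law of $v(Z)$. Then $T$ is Lipschitz and $\int T'^2\phi\le\mathbb E|\nabla v|^2$.
* **(G4)** (Gozlan, Madiman, Roberto and Samson [15], who credit an earlier independent proof to van Handel.) If $L>0$ is log-convex, $z>0$ and $\mathbb EL\le e^{-z^2/2}$, then $\Pr(L\ge1)\le\bar\Phi(z)$.

Sums, products and positive powers of log-convex functions are log-convex.

Put $H=-\log\bar\Phi$ and $\lambda=H'=\phi/\bar\Phi$. Then
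$$\lambda'(x)=\lambda(x)(\lambda(x)-x)\in(0,1),$$
because $\lambda(x)=\mathbb E[Z_1\mid Z_1>x]$ and $1-\lambda'(x)=\operatorname{Var}(Z_1\mid Z_1>x)$. Hence $H$ is convex.

Also $(\log\lambda)''=\lambda'-1<0$. So $\lambda$ is log-concave, and by Prékopa's theorem so is its integral $H$. Since $H(z)=\ell$, putting $\nu=\lambda(z)/\ell$ gives
$$H(z+y)\le\ell e^{\nu y}\quad(y\in\mathbb R),\qquad \lambda(z)-z\le\nu.\tag{5}$$
The second inequality is $HH''\le H'^2$ at $z$. Log-concavity also shows that $\nu$ is nonincreasing in $z$.

## 4. Proof of Theorem 2

Recall that $M_r$ is nondecreasing in $r$. Put $Y_i=X_i-z$, so that $\mathbb Ee^{zY_i}=e^{-z^2/2}$.

### 4.1 Part (a)

Let $A=1-M_1=\sum w_i\Phi(X_i)$. The function $I=\phi\circ\Phi^{-1}$ is concave, since $I''=-1/I$. Hence
$$|\nabla A|\le\sum w_iI(\Phi(X_i))\le I(A).$$
(This use of $I$ is familiar from Bakry and Ledoux's approach to isoperimetry.) So $G=\Phi^{-1}(A)$ is 1-Lipschitz. It is also odd, so $\Pr(G\le0)\ge1/2$. Since $\{M_1\le\alpha\}=\{G\ge z\}$, (G1) finishes the proof. ∎

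### 4.2 Part (b)

At $\alpha=0.19$ we have $z>0.877$ and $\nu<0.861$. So $\nu\le z$ for all $\alpha\le0.19$.

If $M_0\le\alpha$, then $\sum w_iH(X_i)\ge\ell$, and (5) gives $\sum w_ie^{\nu Y_i}\ge1$. By the power mean inequality, $L:=\sum w_ie^{zY_i}\ge1$. This $L$ is log-convex with mean $e^{-z^2/2}$, so (G4) applies. ∎

### 4.3 Part (c)

For $r<0$, the score $\bar\Phi(x)^r$ grows faster than every exponential, so the preceding argument leaves an error term. To obtain the exact level, we need a bound on this error that vanishes at perfect correlation, as the available slack does.

**Proposition 5.** Let $0<s<1$ and $0<g\le z-s\lambda(z)-\nu$. Put $y_0=g/s$ and $d_0=\min\{1/8,\ y_0/(2z)\}$. Suppose that
$$\kappa:=\frac{e^{-(1+s)y_0^2/2}}{\sqrt{1-s}}\ \le\ \frac{g\,d_0}{4z}\big(1-e^{-z^2/2}\big).\tag{6}$$
Then $\Pr(M_{-s}\le\alpha)\le\alpha$ for all $m$, $\Sigma$ and weights.

*Proof.* The right side of (6) is below $1/32$, so $y_0^2\ge2$. Put $\eta=z-g/2$ and $p=z/\eta\in(1,2)$, and define
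$$\psi(y)=\frac{e^{s(H(z+y)-\ell)}-1}{s\lambda(z)},\qquad \Omega(y)=e^{s((y-y_0)^2-y_0^2)/2}.$$
Then $M_{-s}\le\alpha$ if and only if $\sum w_i\psi(Y_i)\ge0$.

**Step 1: a scalar bound.** We show that
$$\eta\psi(y)\le e^{\eta y}-1+e^{zy}\,\Omega(y)\mathbf 1\{y>y_0\}.\tag{7}$$

For $y\le0$, put $u=e^{\nu y}$ and $b=s\ell$. Integrating $be^{b(v-1)}\ge bv^b$ over $v\in[u,1]$ gives
$$e^{b(u-1)}-1\le\frac b{b+1}(u^{b+1}-1).$$
Together with (5), this yields $\psi(y)\le(e^{\eta_0y}-1)/\eta_0$, where $\eta_0=(b+1)\nu=s\lambda(z)+\nu\le\eta$. The function $(e^{\theta y}-1)/\theta$ is nondecreasing in $\theta$, so (7) follows.

For $y\ge0$, use $H''\le1$, the log-concavity of $\lambda$, and (5):
$$\log\psi'(y)\le s\lambda(z)y+\tfrac s2y^2+\nu y\le\eta y+\tfrac s2y(y-y_0).$$
Integration gives (7) for $0\le y\le y_0$. For $y>y_0$ it gives $\eta\psi(y)\le e^{\eta y+sy(y-y_0)/2}=e^{zy}\Omega(y)$, and (7) follows again.

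**Step 2: a log-convex bound for the error term.** Let
$$\bar Y=\sum_jw_jY_j,\qquad D_i=Y_i-\bar Y,\qquad d_i=\sum_jw_j(1-\rho_{ij}).$$
Then $\operatorname{Cov}(X_i,D_i)=d_i$, and $\operatorname{Var}D_i\le2d_i$ by Jensen's inequality.

Let $\mathbb E_i$ denote expectation under the probability measure with density $e^{z^2/2}e^{zY_i}$. Under this measure, $Y_i\sim N(0,1)$ and $D_i\sim N(zd_i,\operatorname{Var}D_i)$.

Take $V_i=Y_i$ if $d_i>d_0$, and $V_i=D_i$ otherwise. Let $\mu_i$ and $v_i$ be the mean and variance of $V_i$ under $\mathbb E_i$. Note that $v_i\le1$. If $v_i>0$, define the log-convex function
$$\omega_i=\Omega(V_i)\exp\Big(\frac{y_0-\mu_i}{v_i}(V_i-y_0)\Big).$$
If $v_i=0$, then $D_i\equiv0$, and we put $\omega_i=0$.

We have $\mu_i\le y_0/2$, and $\Omega$ is increasing on $[y_0,\infty)$. Also $V_i\ge Y_i$ when $\bar Y\le0$. Hence
$$\omega_i\ge\Omega(Y_i)\mathbf 1\{Y_i>y_0\}\qquad\text{on }\{\bar Y\le0\}.\tag{8}$$

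For $v_i>0$, a Gaussian integral gives
$$\mathbb E_i\omega_i=(1-sv_i)^{-1/2}\exp\Big(-\frac{sy_0^2}2-\frac{(y_0-\mu_i)^2}{2v_i}\Big).$$
If $d_i>d_0$, this equals $\kappa$. Otherwise put $\xi=1/(8d_i)\ge1$. Since $y_0^2\ge2$,
$$\frac{(y_0-\mu_i)^2}{2v_i}\ge\frac{\xi y_0^2}2\ge\frac{y_0^2}2+\log\xi,$$
so $\mathbb E_i\omega_i\le8d_i\kappa$. In all cases,
$$\mathbb E_i\omega_i\le\kappa d_i/d_0.\tag{9}$$

**Step 3: the majorant.** Put
$$N=\sum w_ie^{\eta Y_i},\qquad L=N^p+p\sum w_ie^{zY_i}\omega_i.$$
The function $L$ is log-convex. We claim that $L\ge1$ whenever $M_{-s}\le\alpha$.

This is clear if $N\ge1$. If $N<1$, then $\bar Y<0$ by Jensen's inequality. Then (7) and (8) give $N-1+\sum w_ie^{zY_i}\omega_i\ge0$. The claim follows from $N^p\ge1+p(N-1)$.

**Step 4: its mean.** Hölder's inequality and the weighted AM–GM inequality give
$$N^p\le\Big(\sum w_ie^{zY_i/2}\Big)^{2(p-1)}\Big(\sum w_ie^{zY_i}\Big)^{2-p}\le(p-1)\Big(\sum w_ie^{zY_i/2}\Big)^2+(2-p)\sum w_ie^{zY_i}.$$
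By convexity in $1-\rho_{ij}\in[0,2]$,
$$e^{z^2/2}\,\mathbb Ee^{z(Y_i+Y_j)/2}=e^{-z^2(1-\rho_{ij})/4}\le1-\tfrac12(1-\rho_{ij})\big(1-e^{-z^2/2}\big).$$
Combining these bounds with (9),
$$e^{z^2/2}\,\mathbb EL\le1-\Big[\frac{p-1}2\big(1-e^{-z^2/2}\big)-\frac{p\kappa}{d_0}\Big]\sum w_id_i.$$
Since $(p-1)/p=g/(2z)$, the bracket is nonnegative by (6). Now apply (G4). ∎

*Proof of Theorem 2(c).* Put $s=-r$ and $\varepsilon=1-s$. The standard bounds $\lambda(z)\le z+1/z$ and $\ell\ge z^2/2+\log2$ give $\nu\le2/z$. Since $z\ge3/\varepsilon$,
$$z-s\lambda(z)-\nu\ge\varepsilon z-3/z\ge\tfrac23\varepsilon z=:g.$$
Now $(1+s)y_0^2/2\ge g^2\ge4\log(e/\varepsilon)$, so $\kappa\le e^{-4}\varepsilon^{7/2}<0.019\,\varepsilon^2$.

Also $d_0\ge\varepsilon/8$ and $z\ge3$. So the right side of (6) is at least $(1-e^{-9/2})\varepsilon^2/48>0.02\,\varepsilon^2$, and Proposition 5 applies. ∎

For the example $\alpha=0.05$ and $s=1/6$, we have $z-s\lambda(z)-\nu>0.61$. With $g=0.6$, the left side of (6) is below $0.001$ and the right side exceeds $0.008$.

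## 5. Proof of Theorem 3

All $o(1)$ terms below are uniform in $m$ and $\Sigma$.

### 5.1 The harmonic mean: validity

Let $h=1/\bar\Phi$ and $F=1/M_{-1}=m^{-1}\sum h(X_i)$. From $h'=\lambda h$ we obtain
$$h''-xh'=2\lambda'h\le2h.$$
Therefore the Ornstein–Uhlenbeck operator $\mathcal L=\Delta-\langle x,\nabla\rangle$ satisfies $\mathcal LF\le2F$, whatever $\Sigma$ is.

Put $v=\min(tF,1)$. On $\{tF\le1\}$ all the $X_i$ are bounded above, so the first and second derivatives of $F$ are bounded there. Thus $v$ and the vector field $(1-v)\,t\nabla F$ are bounded and Lipschitz. Gaussian integration by parts gives
$$\mathbb E|\nabla v|^2=\mathbb E[(1-v)\,t\mathcal LF]\le2\,\mathbb E[v(1-v)].$$
With $T$ as in (G3), it follows that
$$\mathbb Ev\ge\int\big(T^2+\tfrac12T'^2\big)\phi.$$

Suppose $\Pr(M_{-1}\le t)>\alpha$. Then $T=1$ on $[z',\infty)$ for some $z'<z$. The identity
$$(T^2+T'^2)\phi=(xT^2\phi)'+(T'-xT)^2\phi$$
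now gives
$$\mathbb Ev>\alpha+\tfrac12\int_{-\infty}^z(T^2+T'^2)\phi\ \ge\ \alpha+\tfrac12z\phi(z).$$
On the other hand, $\min(\cdot,1)$ is subadditive and each $P_i$ is uniform, so
$$\mathbb Ev\le\sum_i\mathbb E\min\Big(\frac t{mP_i},1\Big)=t\log(em/t).$$
These two bounds contradict (1). Hence (1) implies validity.

Now fix $\delta\in(0,1)$. Put $\Lambda=\log(m/\alpha)\ge\ell$ and $t=(1-\delta)\alpha\ell/\Lambda$. Then
$$\log(em/t)=\Lambda+\log(\Lambda/\ell)+O_\delta(1)=(1+o(1))\Lambda.$$
Since $z\phi(z)/2\sim\alpha\ell$, condition (1) holds for all sufficiently small $\alpha$, uniformly in $m$. This proves the lower bound in (a).

### 5.2 The harmonic mean: sharpness

Put $N=(\log m)/\ell$, so that the claimed critical value is $\alpha/(1+N)$. Fix $\delta\in(0,1)$. If $N\le\delta$, then $c_{-1}\le\alpha\le(1+\delta)\alpha/(1+N)$.

Suppose $N>\delta$. Take $X_i=aZ_0+\sigma Z_i$, with $Z_0,\dots,Z_m$ independent standard normal and $a,\sigma>0$ given by
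$$a^{-2}=1+(1-\delta)N,\qquad\sigma^2=1-a^2.$$
Define $\zeta$ by $\bar\Phi(\zeta)=(1+\delta)\alpha$, and condition on $Z_0=\zeta$. For small $\alpha$, the variables
$$\xi_i=\frac{X_i}{\phi(X_i)}\,\mathbf 1\{|aX_i-\zeta|\le\sigma\sqrt\zeta\}$$
are then i.i.d. and nonnegative. Mills' inequality gives $\xi_i\le1/P_i$.

Using $\phi((x-a\zeta)/\sigma)\,\phi(\zeta)=\phi((ax-\zeta)/\sigma)\,\phi(x)$, their mean is
$$\mu=\frac1{a^2\phi(\zeta)}\int_{|u|\le\sqrt\zeta}(\zeta+\sigma u)\phi(u)\,du=\frac{1+o(1)}{(1+\delta)a^2\alpha}.$$
They are bounded by $B=x/\phi(x)$, where $x=(\zeta+\sqrt\zeta)/a$. Thus
$$\log B=(1+o(1))\big(1+(1-\delta)N\big)\ell,\qquad\log(m\mu)\ge(1+N)\ell-O(1).$$
It follows that $B/(m\mu)\to0$, uniformly over $N>\delta$.

The relative variance of $m^{-1}\sum\xi_i$ is at most $B/(m\mu)$. By Chebyshev's inequality, $M_{-1}\le(1+\delta)^2a^2\alpha$ with conditional probability $1-o(1)$.

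Since $M_{-1}$ is decreasing in $Z_0$, the unconditional probability of this event is at least $(1-o(1))(1+\delta)\alpha$, which eventually exceeds $\alpha$. Hence
$$c_{-1}(m,\alpha)\le(1+\delta)^2a^2\alpha\le\frac{(1+\delta)^2}{1-\delta}\,\frac\alpha{1+N}.$$
As $\delta$ was arbitrary, (a) follows. ∎

### 5.3 The case $r<-1$

Let $s=-r>1$ and
$$F=\frac1m\Big(\sum_iP_i^{-s}\Big)^{1/s}=\frac{m^{1/s-1}}{M_r}.$$
This function is log-convex. By subadditivity, for every $y>0$,
$$\mathbb E\min\{(F/y)^s,1\}\le m\int_0^\infty\min\{(myu)^{-s},1\}\,du=\frac s{(s-1)y}.\tag{10}$$

Suppose $\Pr(F\ge c)\ge\alpha$, and put $\beta(t)=\Phi^{-1}\Pr(F<ce^t)$. Then $\beta(0)\le z$. The inequality $\beta(t)>z+t/z$ cannot hold both at some $t<0$ and at some $t>0$, since (G2) would then give $\beta(0)>z$.

Fix $K>0$. For one of the two choices $b\in\{0,K\}$ we therefore have, uniformly for $t\in[b-K,b]$,
$$\Pr(F\ge ce^t)\ge\bar\Phi(z+t/z)=(1+o(1))\,\alpha e^{-t}.$$
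Apply (10) with $y=ce^b$:
$$\frac{se^{-b}}{(s-1)c}\ \ge\int_{b-K}^bse^{s(t-b)}\Pr(F\ge ce^t)\,dt\ \ge\ (1+o(1))\,\alpha\,\frac{se^{-b}}{s-1}\big(1-e^{-(s-1)K}\big).$$
Since $K$ is arbitrary, $1/c\ge(1-o(1))\alpha$. Equivalently, $c_r(m,\alpha)\ge(1-o(1))\alpha m^{1/s-1}$.

Conversely, under independence and for $c\ge1$,
$$\Pr(F\ge c)\ge\Pr\big(\min_iP_i\le1/(mc)\big)\ge1-e^{-1/c}.$$
So $c_r(m,\alpha)\le m^{1/s-1}\log\frac1{1-\alpha}$, which proves (b). ∎

## 6. What remains open

I do not claim that the ranges of $\alpha$ in Theorem 2(b) and (c) are the largest possible. Theorem 3 does not give the exact optimum at a fixed level. It is also open whether the factor $m^{o(1)}$ in Theorem 1(b) can be made polylogarithmic for all critical values and all chains.
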